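\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Continuous maps of spacetimes that preserve the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous map between Lorentzian manifolds, with target of dimension at
least three, that pulls waves back to waves is shown to be a smooth submersion
except along light rays on which it is constant. If the source satisfies the
null energy condition and the target is Einstein, the map is either a warped
product projection or constant along totally geodesic null hypersurfaces. All
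such maps between Minkowski spacetimes are determined.
\end{abstract}

\maketitle

\section{Introduction}

A causal isomorphism is a bijection of spacetimes which, together with its
inverse, preserves the causal order. Zeeman proved in 1964 that, for $n\ge3$,
the causal automorphisms of Minkowski spacetime $\R^n_1$ are composed of
orthochronous Lorentz transformations, dilations and translations
(Ref.~\cite{Zeeman}). Following a question of Low (Ref.~\cite{Low}), Kim
showed that a $C^2$ diffeomorphism of $\R^n_1$ is such an automorphism exactly
when it respects the direction of time and preserves the wave equation in both
directions (Ref.~\cite{Kim1}). The case $n=2$ was treated in
\cite{Kim2} and \cite{Burgos}, and for homeomorphisms in \cite{Kim3}.

The closest general result is due to Fuglede. He showed that a smooth map of
semi-Riemannian manifolds pulls back local solutions of the Laplace--Beltrami
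equation to solutions exactly when it is harmonic and horizontally weakly
conformal, and he studied the case of equal dimensions in detail
(Ref.~\cite{Fug96}; see also Chapter 14 of \cite{BW}). In Riemannian
signature continuity is enough, by elliptic regularity (Ref.~\cite{Fug78}).
That argument is not available for the wave equation, whose solutions can be
arbitrarily rough. Regularity theorems for maps of spacetimes, such as
\cite{HKM}, \cite{Malament} and the recent $C^{1,1}$ theorem for Lorentzian
submetries in \cite{Zan}, assume instead that causal relations or time
separations are respected.

In this paper the map is only continuous and the wave equation is preserved in
only one direction. The spacetimes may be curved and of different dimensions,
and no injectivity, surjectivity, completeness or causality condition is
imposed. Theorem \ref{regular} shows that the only obstruction to smoothness
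is a light ray collapsed to a point. Theorem \ref{rigid} gives the form of the
map under the null energy condition; as far as we know, it is new even for
smooth maps. Theorem \ref{flat} lists all such maps $\R^m_1\to\R^n_1$,
$n\ge3$, and contains Kim's theorem. Examples in Section \ref{disc} show that
the singular set does occur and that neither curvature hypothesis can be
dropped.

\section{Level sets of optical functions}\label{level}

Throughout, $(M,g)$ and $(N,h)$ are smooth Lorentzian manifolds of signature
$(+,\dots,+,-)$ and of dimensions $m\ge2$ and $n\ge3$. We write $\ip{\ }{\ }$
for either metric, on vectors or covectors, and $\Box=\operatorname{div}\nabla$.
A \emph{wave} is a continuous distributional solution of $\Box w=0$. A
continuous map $F:M\to N$ is a \emph{wave morphism} if $\varphi\circ F$ is a
wave on $F^{-1}(V)$ for every smooth wave $\varphi$ on an open set
$V\subset N$. In this section we need only the following weaker property of
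the continuous map $F$.

\medskip
\noindent(W) \emph{There are smooth functions $q$ on $M$ and $q'$ on $N$, and a
continuous function $\omega>0$ on $M$, such that
$(\Box+q)(\omega\cdot\varphi\circ F)=0$ for every local smooth solution of
$(\Box+q')\varphi=0$.}
\medskip

An \emph{optical function} is a smooth function $u$ on an open subset of $N$
with $du\ne0$ and $\ip{du}{du}=0$. By the method of characteristics, every
nonzero null covector is the differential of one. We often use the fact that
two null vectors are orthogonal only if they are proportional.

The first lemma is the classical progressing wave construction.

\begin{lemma}\label{prog}
Let $u$ be optical near $y_0$ and let $c_0=u(y_0)$. Near $y_0$, for $c$ near
$c_0$, there are solutions of $(\Box+q')\varphi=0$ of the form
$\varphi_c=(u-c)A_c$, with $A_c(y)$ positive and smooth in $(c,y)$. There is
also a smooth solution $\Phi$ which is zero where $u\le c_0$ and positive where
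$u>c_0$.
\end{lemma}

\begin{proof}
Put $P=\Box+q'$ and $a_0=0$. Solve the transport equations
\[
j\big(2\ip{du}{da_j}+a_j\Box u\big)=-Pa_{j-1},\qquad j\ge1,
\]
with $a_1>0$. By Borel's lemma there is a smooth $v(s,y)$ with Taylor series
$\sum a_j(y)s^j$ at $s=0$. For $v_c=v(u-c,\cdot)$, the function $Pv_c$ vanishes
to infinite order on $\{u=c\}$. Thus $Pv_c=f_c^++f_c^-$, where $f_c^\pm$ is
smooth in $(c,y)$ and supported in $\{\pm(u-c)\ge0\}$.

Take a globally hyperbolic neighbourhood of $y_0$, time oriented so that $u$
increases to the future. Let $G^\pm$ be its retarded and advanced Green
operators (Ref.~\cite{BGP}), and let $\chi$ be a cutoff equal to $1$ near
$y_0$. Put
\[
\varphi_c=v_c-G^+(\chi f_c^+)-G^-(\chi f_c^-).
\]
The two corrections are supported in $\{u\ge c\}$ and $\{u\le c\}$, so they
vanish to infinite order on $\{u=c\}$. Hence $\varphi_c$ has the required form.

Let $\beta$ be smooth, zero on $(-\infty,c_0]$ and positive elsewhere, and put
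$\Phi(y)=\int_{-\infty}^{u(y)}\beta(c)\varphi_c(y)\,dc$. On $\{u=c\}$ we have
$\varphi_c=0$ and $\ip{du}{d\varphi_c}=0$. So differentiation produces no
boundary terms, and $P\Phi=0$.
\end{proof}

We call a closed subset $Z$ of an open set of $M$ \emph{characteristic} if
$\ip{d\psi}{d\psi}=0$ at $x\in Z$ whenever $\psi$ is smooth and $\psi|_Z$ has a
local minimum at $x$. This is a condition on the exterior normals used by Bony
and H\"ormander (Section 8.5 of Ref.~\cite{Hor}). It is local, and it passes to
limits in the following sense. Suppose that the $Z_j$ are characteristic, that
all cluster points of sequences $x_j\in Z_j$ lie in $Z$, and that every point
of $Z$ is the limit of such a sequence. Then $Z$ is characteristic. Indeed, we
add a quadratic term to $\psi$ to make the minimum strict, and then minimize
over the part of $Z_j$ in a small closed ball.

\begin{lemma}\label{char}
If $u$ is optical and $U=u\circ F$, then all the sets $\{U\ge c\}$ and
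$\{U\le c\}$ are characteristic.
\end{lemma}

\begin{proof}
Let $Z_c$ be the closure of $\{U>c\}$, and let $\psi|_{Z_c}$ have a local
minimum at $x_0$. If $U(x_0)>c$, then $d\psi(x_0)=0$. If $U(x_0)=c$, then near
$x_0$ the set $Z_c$ is the support of the solution
$w=\omega\cdot\Phi\circ F\ge0$. We may assume that $\psi(x_0)=0$ and that
$\psi\ge|x-x_0|^2$ on $Z_c$ near $x_0$. For small $\varepsilon>0$ put
$s=\max(\varepsilon-\psi,0)$, and test the equation for $w$ with $s^3$ times a
fixed cutoff. This gives
\[
\int_{|x-x_0|^2\le\varepsilon}
w\,s\,\big(6\ip{d\psi}{d\psi}-3s\Box\psi+qs^2\big)\,dV=0 .
\]
On $Z_c$ we have $s\le\varepsilon$. If $\ip{d\psi}{d\psi}(x_0)\ne0$, the
bracket has a strict sign there for small $\varepsilon$. Then $w=0$ near $x_0$,
a contradiction. So $Z_c$ is characteristic. The set $\{U\ge c\}$ is the limit
of $Z_{c'}$ as $c'\uparrow c$. For $\{U\le c\}$ we use $-u$.
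\end{proof}

Let $S_u$ be the closed set of points near which $U=u\circ F$ is not constant.
Near a given point of $M$ we rescale $g$ by a constant and choose coordinates
$(t,z)\in\R\times\R^{m-1}$ in which $g$ is $C^3$-close to the Minkowski metric
on the box $\{|t|\le100,\ |z|\le10\}$. We take the box inside a convex normal
neighbourhood, to which all causal relations refer. Nonzero null covectors
$\tau\,dt+\eta\cdot dz$ then satisfy $|\eta|/2<|\tau|<2|\eta|$.

\begin{proposition}\label{leaf}
Through each $x\in S_u$ with $|t|,|z|<1$ there passes a graph
$H_x=\{t=b(z),\ |z|\le3\}$ with the following properties.
\begin{enumerate}
\item[(i)] $H_x$ is a null hypersurface ruled by null geodesics, and $b$ is
bounded in $C^{1,1}$ independently of $x$.
\item[(ii)] $H_x\subset S_u$, and $U$ is constant on $H_x$.
\item[(iii)] $H_x$ is a $C^1$ limit of graphs $H^j$ on which $U$ has constant
values different from $U(x)$.
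\item[(iv)] Any two of these graphs are ordered: $b\le b'$ everywhere or
$b\ge b'$ everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $Z$ be characteristic and let $d=|z_1-z_0|<1$. We claim that
if $(\alpha,\beta)\times\{z_0\}$ misses $Z$, then so does
$(\alpha+2d,\beta-2d)\times\{z_1\}$.

Suppose that $(t_1,z_1)\in Z$ lies in the second interval. Choose a smooth
function $\mu$ on a compact subinterval of $(\alpha,\beta)$, vanishing at the
ends, with $0<\mu\le1$ inside, $|\mu'|\le\frac12$ and $\mu(t_1)>d$. Then
$|z-z_0|/\mu(t)$ attains a minimum $s\in(0,1)$ on $Z$. At that point
$|z-z_0|-s\mu(t)$ has a local minimum on $Z$, and its differential satisfies
$|\tau|<|\eta|/2$. This is a contradiction.

Applying the claim to the sets $\{|U-U(x)|\ge\varepsilon\}$, we see that $U$ is
nonconstant on every vertical interval around a point $x\in S_u$. For $c\ne c'$,
call a vertical interval a \emph{passage} if $U=c$ at its lower end, $U=c'$ at
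its upper end, and $U$ is strictly between these values inside. Thus there are
passages arbitrarily close to $x$, with $c,c'\ne U(x)$. We fix one, and assume
$c<c'$; the other case is symmetric.

\emph{Step 2.} Let $Z=\{U\le c\}\cup\{U\ge c'\}$, which is characteristic. By
uniform continuity, the lengths of passages have a positive lower bound. Let
$(\alpha,\beta)$ be a passage over $z_0$ and let $d$ be small. By Step 1, the
interval $(\alpha+2d,\beta-2d)$ over $z_1$ lies in a maximal vertical interval
$(\alpha_1,\beta_1)$ missing $Z$. By Step 1 with $z_0$ and $z_1$ exchanged,
$|\alpha_1-\alpha|\le2d$ and $|\beta_1-\beta|\le2d$. So $(\alpha_1,\beta_1)$ is
a passage, provided $d$ is below a bound that does not depend on the passage.

Passages therefore continue uniquely, with a uniform step. Since a ball is
simply connected, we obtain $2$-Lipschitz functions $a<b$ on $\{|z|<5\}$ such
that the slab $\Sigma=\{a(z)<t<b(z)\}$ consists of passages.

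Let $H$ be the graph of $b$, and put $Z^+=\{t\ge b\}$ and $Z^-=\{t\le b\}$. The
set $Z^+$ is characteristic, because $H\subset Z$ and $Z\subset Z^+$ near $H$.
The set $Z^-$ is characteristic, because in $\{t>a\}$ it is the limit of the
characteristic sets $\Sigma\cap\{U\le c''\}$ as $c''\uparrow c'$.

\emph{Step 3.} A future timelike geodesic starting strictly above $H$ cannot
meet $Z^-$. Otherwise, slide a small coordinate ball along it until it first
touches $Z^-$. Let $\psi$ be the squared coordinate distance from the centre,
and let $v$ be the velocity of the centre. At the point of contact $d\psi$ is
null and nonzero, $d\psi(v)\ge0$, and $d\psi(\partial_t)\le0$. This is
impossible, since $v$ and $\partial_t$ are both future timelike. As the
chronological relation is open, no point of $Z^-$ lies in $I^+(Z^+)$.

Let $p=(t_0,z_0)\in H$ with $|z_0|<4$. We claim that
$J^-(p)\cap\{t=t_0-\frac14\}$ contains a point $p^-\in Z^+$. If not, the same
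fails for a point $p'$ slightly above $p$. The time separation to $p'$ then has
a positive maximum on $Z^+\cap J^-(p')\cap\{t\ge t_0-\frac14\}$, attained where
$t>t_0-\frac14$. There it is smooth with timelike gradient, a contradiction. In
the same way $J^+(p)\cap\{t=t_0+\frac14\}$ contains a point $p^+\in Z^-$.

Since $Z^-\cap I^+(Z^+)=\emptyset$, the points $p^-,p,p^+$ lie on one null
geodesic, and this geodesic lies in $H$. Moreover, $H$ lies between the future
light cone of $p^-$ and the past light cone of $p^+$. Near $p$ these are smooth
graphs, tangent at $p$, with uniformly bounded second derivatives. Hence $H$ is
null, and $b$ satisfies a uniform $C^{1,1}$ bound. The same holds for $a$.

\emph{Step 4.} We have $U=c'$ on $H$ and $U<c'$ just below $H$, so
$H\subset S_u$. Let the passage of Step 1 shrink to $x$. By the
Arzel\`a--Ascoli theorem, a subsequence $H^j$ of the upper graphs converges in
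$C^1$ to a graph $H_x$ satisfying (i)--(iii). If $U(x)\ne U(x')$, then $H_x$
and $H_{x'}$ are disjoint. If $U(x)=U(x')$, then each $H^j$ is disjoint from
$H_{x'}$. This gives (iv).
\end{proof}

We call $H_x$ a \emph{leaf} of $u$. From (iii) we obtain:

\medskip
\noindent(T) \emph{On a $C^1$ curve through $x$ transverse to $H_x$, the
function $U$ is nonconstant in every neighbourhood of $x$.}
\medskip

So every $C^1$ hypersurface through $x$ on which $U$ is constant is tangent to
$H_x$. In particular, the null conormal $k_u(x)=dt-db$ depends, up to scale,
only on $U$ and $x$. It is continuous on $S_u$, by the compactness in (i). The
null geodesic in $H_x$ through $x$ is called the \emph{generator} of $u$ at
$x$.

Let $\rho=t-b'(z)$ be the height above one leaf of $u$. Along a generator of
another leaf $\{t=b\}$ of $u$, in $\{|z|<2\}$, we have
\begin{equation}\label{gap}
|d\rho/dt|\le C|\rho| .
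\end{equation}
Indeed, $b-b'$ has one sign and is bounded in $C^{1,1}$, so
$|d(b-b')|^2\le C|b-b'|$. At a point of the generator, $k=dt-db$ is null and
$\ip{d\rho}{d\rho}=O(|\rho|)$. Therefore
$2\ip{d\rho}{k}=\ip{d\rho}{d\rho}-\ip{d\rho-k}{d\rho-k}=O(|\rho|)$.

\begin{lemma}\label{lift}
$F$ maps each generator of $u$ into an integral curve of $\nabla u$.
\end{lemma}

\begin{proof}
The statement is local along the generator, so fix $x\in S_u$ and put $c=U(x)$.
Passing to a subsequence and changing the sign of $u$ if necessary, we assume
that $U>c$ on the graphs $H^j$. Let $\gamma$ be the integral curve of
$\nabla u$ through $F(x)$.

Take a spacelike hypersurface through $F(x)$, with coordinates $y'$ centred
there. Let $u'$ be the optical function with initial data $u+|y'|^2$ and with
$du'=du$ at $F(x)$. Then $u'-u$ vanishes together with its differential on
$\gamma$, and its Hessian is positive definite transversally to $\gamma$ near
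$F(x)$. So $u'\ge u$ near $F(x)$, with equality exactly on $\gamma$.

Now $u'\circ F>c$ on $H^j$ near $x$, and hence $x\in S_{u'}$. The leaf of $u'$
through $x$ cannot meet $H^j$ near $x$, so it is tangent to $H_x$. The two
leaves therefore have the same generator at $x$. On it $u'\circ F=u\circ F$,
which means that $F$ takes values in $\gamma$.
\end{proof}

\section{The case of arbitrary spacetimes}

Let $E$ be the closed set of points near which $F$ is not constant. Let
$R\subset E$ be the set of points $x$ such that $F$ is not constant on any null
geodesic segment having $x$ as an interior point.

\begin{proposition}\label{C1}
Assume {\rm(W)}. Then $R$ is open, $F$ is $C^1$ on $R$, and there is a function
$\lambda>0$ on $R$ with
\begin{equation}\label{hc}
\ip{dF^*\xi}{dF^*\eta}=\lambda^2\ip{\xi}{\eta}
\end{equation}
for all covectors $\xi,\eta$. Each $x\in E\setminus R$ lies on an inextendible
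null geodesic in $E\setminus R$ on which $F$ is constant. This geodesic extends
the generator at $x$ of every $u$ with $x\in S_u$.
\end{proposition}

\begin{proof}
Let $R'$ be the set of points $x$ such that $x\in S_u\cap S_v$ and
$k_u(x)\ne k_v(x)$ for some optical functions $u,v$. We shall see that $R'=R$.

\emph{Step 1.} Let $x\in R'$. We claim that $x\in S_u$ for every $u$ optical
near $F(x)$, and that $k_u(x)\ne k_v(x)$ whenever $du$ and $dv$ are not
proportional at $F(x)$.

Call $u$ \emph{active} if $x\in S_u$ and $F$ is nonconstant on the generator of
$u$ in every neighbourhood of $x$. If $k_u(x)\ne k_v(x)$, the generator of each
is transverse to the leaf of the other, so both are active by (T). Now let $u$
be active, and let $dv$ not be proportional to $du$. Then $v$ is strictly
monotone on the integral curve of $\nabla u$. By Lemma \ref{lift}, $v\circ F$
is nonconstant on the generator of $u$ near $x$. Hence $x\in S_v$ and
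$k_v(x)\ne k_u(x)$, so $v$ is active. Repeating this once, we find that every
optical function is active, and the claim follows.

\emph{Step 2.} The set $R'$ is open. Let $x\in R'$. Since $n\ge3$, there are
optical functions $u_0,\dots,u_n$, any $n$ of which are coordinates near
$F(x)$. A point of $E$ near $x$ lies in at least two of the sets $S_{u_i}$. The
corresponding conormals are distinct, by Step 1 and continuity. So $E=R'$ near
$x$.

Suppose that a point very close to $x$ is not in $E$, and take a nearest point
of $E$ to it. Two transverse leaves contained in $E$ pass through this nearest
point, and both must be tangent to the same sphere. This is impossible, so $E$
contains a neighbourhood of $x$.

\emph{Step 3.} Let $x_0\in R'$ and let $u_1$ be optical near $F(x_0)$. We show
that $U_1=u_1\circ F$ is $C^1$, with $dU_1$ a nonzero multiple of $k_{u_1}$.
The argument is modelled on the use of light signals in \cite{HKM} and on the
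topological rigidity of webs (Ref.~\cite{DJ}).

Choose $u_2,u_3$ so that the three differentials are pairwise non-proportional
at $F(x_0)$, and put $U_i=u_i\circ F$. Every point near $x_0$ lies on an
$i$-leaf and an $i$-generator for each $i$. Parametrize the generators by $t$,
with velocities $X_i$, and put $m_{ij}=k_{u_i}(X_j)(x_0)$. Then $m_{ij}\ne0$
for $i\ne j$. We work in a neighbourhood $O$ of $x_0$, and write $A\approx B$
if $A=(1+\epsilon)B$, where $\epsilon\to0$ uniformly as $O$ shrinks to $x_0$.
We have three facts.
\begin{enumerate}
\item[(a)] For $j\ne i$, the height above an $i$-leaf changes along a
$j$-generator at a rate $\approx m_{ij}$. This follows from the continuity of
the conormals.
\item[(b)] Along a $2$-generator, the height above a $2$-leaf changes by a
factor $\approx1$. This follows from \eqref{gap}.
\item[(c)] Increments along a $3$-generator satisfy
$\Delta U_2\approx\kappa\,\Delta U_1$, where $\kappa\ne0$ is the value of
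$\ip{du_2}{du_3}/\ip{du_1}{du_3}$ at $F(x_0)$. This follows from Lemma
\ref{lift}.
\end{enumerate}

Let $\sigma$ be a $2$-generator in $O$ and put $f=U_1\circ\sigma$. Fix
parameters $s,r$ and a small $\delta\ne0$. Follow the $3$-generator from
$\sigma(s)$ until it meets the $1$-leaf through $\sigma(s+\delta)$, at a point
$p$. By (a) this takes time $\approx\delta\,m_{12}/m_{13}$. Next follow the
$3$-generator from $\sigma(r)$ until it meets the $2$-leaf through $p$, at a
point $p'$. By (a) and (b) this also takes time $\approx\delta\,m_{12}/m_{13}$.
So the $1$-leaf through $p'$ meets $\sigma$ at $\sigma(r+\delta')$, with
$\delta'\approx\delta$. The increments of $U_2$ on the two $3$-generators are
equal, and (c) gives
\[
f(r+\delta')-f(r)\approx f(s+\delta)-f(s).
\]

Keep $s$ and $\delta$ fixed, and repeat this step to cross an interval
$[r_0,r_1]$, up to an error $O(\delta)$. Then let $\delta\to0$. We find that
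the quotients $(f(s+\delta)-f(s))/\delta$ stay bounded, and that each of their
cluster values $D$ satisfies
\begin{equation}\label{slope}
D\approx\frac{f(r_1)-f(r_0)}{r_1-r_0}.
\end{equation}
Since $O$ can be arbitrarily small, the cluster value at $x_0$ is unique. The
same argument applies at nearby points. So $U_1$ has a derivative $D(x)$ along
the $2$-generator at each $x$ near $x_0$.

For an interval of fixed length starting at $x$, the right side of
\eqref{slope} is continuous in $x$. Hence $D$ is continuous at $x_0$, and
likewise at nearby points. If $D(x_0)=0$, then \eqref{slope} makes $U_1$
constant on the $2$-generator near $x_0$, contrary to (T). Finally, $U_1$ is
constant on the $1$-leaves, which are uniformly $C^{1,1}$. It follows that
$U_1$ is differentiable, with $dU_1=D\,k_{u_1}/k_{u_1}(X_2)$. This is
continuous and nonzero.

\emph{Step 4.} Using optical coordinates, we conclude that $F$ is $C^1$ on
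$R'$. Also, $dF^*$ sends non-proportional null covectors to non-proportional
null covectors. A quadratic form that vanishes on the null cone is a multiple
of the metric. So \eqref{hc} holds with some real factor in place of
$\lambda^2$. The factor is nonzero, because non-proportional null covectors are
not orthogonal. It is positive, because $n\ge3$ and $g$ has no negative
definite plane. Thus $dF$ is onto with spacelike kernel, and $R'\subset R$.

At $x\in E\setminus R'$, all the conormals $k_u(x)$ that are defined agree. Let
$k(x)$ be their common value. Each of $n$ optical coordinates, composed with
$F$, is constant near $x$ or constant on the common generator. So $F$ is
constant on this generator near $x$, and therefore $R=R'$. The points of the
generator near $x$ lie in $E\setminus R$ and have the same generator. The set
$E\setminus R$ is closed, and $k$ is continuous on it, because locally $E$ is
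the union of $n$ closed sets $S_u$. Hence these properties persist along the
whole geodesic.
\end{proof}

We can now prove the regularity theorem.

\begin{thm}\label{regular}
Let $F:M\to N$ be a wave morphism, with $\dim N\ge3$. Then $R$ is open, and
$F|_R$ is a $C^\infty$ submersion with spacelike fibres. It satisfies
\eqref{hc} and
\begin{equation}\label{box}
\Box(\psi\circ F)=\lambda^2\,(\Box\psi)\circ F
\end{equation}
for every smooth function $\psi$. Every point outside $R$ either has a
neighbourhood on which $F$ is constant, or lies on an inextendible null
geodesic on which $F$ is constant.

If $m=n$, the smoothness of $F|_R$ holds under {\rm(W)} alone.
\end{thm}

\begin{proof}
By Proposition \ref{C1}, only smoothness and \eqref{box} remain. We use the
following standard fact (see Chapter 6 of \cite{Morrey}, and \cite{GM}). A
$C^1$ weak solution of a system $\partial_iA^i_a(x,F,dF)=0$, with $A(x,y,P)$
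smooth, is smooth near any point at which
$(\partial A^i_a/\partial P^b_j)\,\xi_i\xi_jv^av^b>0$ for all nonzero $\xi,v$.

Let $x_0\in R$. By solving Cauchy problems, choose coordinates $y^a$ near
$F(x_0)$ which are waves. Then $\Box F^a=0$. Let $Q(x,y,P)$ be the
$h$-trace-free part of the symmetric tensor $g^{ij}P^a_iP^b_j$. By \eqref{hc},
$Q(x,F,dF)=0$. So for every constant $K$, the map $F$ is a weak solution of
\[
\partial_i\Big(\sqrt{|g|}\,g^{ij}\partial_jF^a
+K\sum_{b,c}Q^{bc}\,\frac{\partial Q^{bc}}{\partial P^a_i}\Big)=0 .
\]
The form to be checked at $x_0$ is
\[
\sqrt{|g|}\,\ip{\xi}{\xi}\,|v|^2+K\,|Q_P(v\otimes\xi)|^2 ,
\]
where $|v|$ and $|Q_P(v\otimes\xi)|$ are Euclidean norms. Here
$Q_P(v\otimes\xi)$ is the trace-free part of $v\otimes\zeta+\zeta\otimes v$,
with $\zeta=dF(\xi^\sharp)$. This tensor has rank at most $2<n$. So for
$v\ne0$ its trace-free part vanishes only if $\zeta=0$. In that case
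$\xi^\sharp$ lies in the spacelike kernel of $dF$, and $\ip{\xi}{\xi}>0$. By
compactness, the form is positive for large $K$. Hence $F$ is smooth near
$x_0$.

If $m=n$, then $\zeta\ne0$ for all $\xi\ne0$. We may then omit the first term
of the system, and only \eqref{hc} is used.

Finally, $\Box\psi=h^{ab}\partial_a\partial_b\psi$ in the coordinates $y^a$. So
\eqref{box} follows from the chain rule, \eqref{hc} and $\Box F^a=0$.
\end{proof}

As a consequence, wave equations characterize causal isomorphisms of curved
spacetimes too. Put $L=\Box-\frac{n-2}{4(n-1)}\operatorname{Scal}$.

\begin{corollary}
Let $F$ be a continuous bijection between connected, strongly causal spacetimes
of dimension $n\ge3$. Then $F$ is a causal isomorphism, up to time reversal, if
and only if there is a continuous $\omega>0$ such that
$L(\omega\cdot\varphi\circ F)=0$ for every local smooth solution of
$L\varphi=0$.
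\end{corollary}

\begin{proof}
A causal isomorphism of such spacetimes is a smooth conformal map
(Ref.~\cite{HKM}, \cite{Malament}). If $F^*h=\lambda^2g$, we take
$\omega=\lambda^{(n-2)/2}$. Conversely, injectivity gives $R=M$. By Theorem
\ref{regular}, $F$ is then a conformal diffeomorphism.
\end{proof}

\section{The case of the null energy condition}

On $R$ we call $\ker dF$ \emph{vertical} and its orthogonal complement
\emph{horizontal}. Let $\beta=\nabla dF$. The next identity is a null version
of the Ricci formulas for Riemannian harmonic morphisms (Chapter 11 of
Ref.~\cite{BW}). What matters here is that the extra term has a sign.

\begin{lemma}\label{ricci}
Let $F$ be a wave morphism and $x\in R$. Let $\xi\ne0$ be a null covector at
$F(x)$, and put $K=(dF^*\xi)^\sharp$. Then $\xi\circ\beta$ induces a symmetric
form $B$ on the Euclidean space $K^\perp/\R K$, and
\[
\Ric_g(K,K)+|B|^2=\lambda^4\Ric_h(\xi^\sharp,\xi^\sharp).
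\]
\end{lemma}

\begin{proof}
Choose an optical $u$ with $du=\xi$ and $\nabla du=0$ at $F(x)$. To do so, take
the linear function $\xi$ in normal coordinates as initial data on a
hypersurface transverse to $\xi^\sharp$. Then $dU$ is null, and
$\nabla dU=\xi\circ\beta$ at $x$. Differentiating $\ip{dU}{dU}=0$ gives
$\nabla dU(K,\cdot)=0$. Hence $B$ is defined, and
$\ip{\nabla dU}{\nabla dU}=|B|^2$. Bochner's formula, for $U$ and for $u$,
gives
\[
|B|^2+\ip{dU}{d\Box U}+\Ric_g(K,K)=0,\qquad
\ip{du}{d\Box u}+\Ric_h(\xi^\sharp,\xi^\sharp)=0 .
\]
We have $\Box u=0$ at $F(x)$, and $dF(\nabla U)=\lambda^2\nabla u$. So
\eqref{box} gives $\ip{dU}{d\Box U}=\lambda^4\ip{du}{d\Box u}$.
\end{proof}

We also need a jump formula. Let $H=\{t=b(z)\}$ be a $C^{1,1}$ null
hypersurface. Put $\rho=t-b$, $X=\nabla\rho$ and $d\mu=\sqrt{|g|}\,dz$ on $H$.
The bounded function $\Theta=\operatorname{div}_\mu X$ is the null expansion of
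$H$, since $\iota_X\mu$ is the area element of its sections.

\begin{lemma}\label{jump}
For every wave $w$ and every test function $\theta$,
\[
\int_{\rho>0}w\,\Box\theta\,dV=-\int_Hw\,(2X\theta+\Theta\theta)\,d\mu .
\]
In particular, if $w=0$ on $H$, then $w\,1_{\rho>0}$ is a wave.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Since $w$ is continuous, we may test its equation with the $C^{1,1}$ function
$\theta\,\chi(\rho/\varepsilon)$. This gives
\[
\int w\Big(\chi\,\Box\theta
+\frac{\chi'}{\varepsilon}\,(2X\theta+\theta\,\Box\rho)
+\frac{\chi''}{\varepsilon^2}\,\theta\,\ip{d\rho}{d\rho}\Big)dV=0 .
\]
Write $\ip{d\rho}{d\rho}=\nu(z)\rho+O(\rho^2)$. For almost every $z$, the
bounded function $\Box\rho$ is continuous in $t$ and equals $\nu+\Theta$ on
$H$. Now let $\varepsilon\to0$, and use $\int\chi'=1$ and
$\int s\chi''(s)\,ds=-1$.
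\end{proof}

The hypotheses of the following theorem hold, for instance, for any two
Einstein spacetimes, whatever their cosmological constants.

\begin{thm}\label{rigid}
Let $M$ be connected and $\dim N\ge3$. Suppose that $\Ric_g\ge0$ and
$\Ric_h\le0$ on null vectors. Then every wave morphism $F:M\to N$ is of exactly
one of the following types.
\begin{enumerate}
\item[(a)] $F$ is smooth. Near every point, it is the projection of a warped
product $(Y\times V,\ g_Y+f^2h)$ onto an open set $V\subset N$, where $(Y,g_Y)$
is Riemannian or a point, and $f$ is a positive function on $Y$.
\item[(b)] Every point of $E$ lies on a totally geodesic null hypersurface on
which $F$ is constant.
\end{enumerate}
Conversely, every map of type {\rm(a)} is a wave morphism.
\end{thm}

\begin{proof}
For a map of type (a), formula \eqref{box} holds with $\lambda=1/f$. This
proves the converse. Type (a) has $R=M$ and type (b) has $R=\emptyset$, so the
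types exclude each other.

\emph{Step 1: the form of $F$ on $R$.} Put
$T(Z,Z',Z'')=h(\beta(Z,Z'),dF\,Z'')$. By Lemma \ref{ricci} and the curvature
hypotheses, $B=0$. That is,
\begin{equation}\label{T1}
T(Z,Z',K)=0\quad\text{if $K$ is horizontal and null, and } Z,Z'\perp K .
\end{equation}
Put $\ell=\log\lambda$. For horizontal $X,X'$ and arbitrary $Z$, differentiating
$h(dF\,X,dF\,X')=\lambda^2\ip{X}{X'}$ gives
\begin{equation}\label{T2}
T(Z,X,X')+T(Z,X',X)=2\lambda^2\,(Z\ell)\,\ip{X}{X'} .
\end{equation}

Null vectors span the horizontal space. So \eqref{T1} gives $\beta(W,W')=0$ for
vertical $W,W'$. For horizontal $X,X',K$, identity \eqref{T2} and the symmetry
of $\beta$ give
\[
T(X,X',K)=\lambda^2\big((X\ell)\ip{X'}{K}+(X'\ell)\ip{X}{K}
-(K\ell)\ip{X}{X'}\big).
\]
Let $K$ be null and let $X=X'$ be a unit vector orthogonal to $K$. Then
\eqref{T1} gives $K\ell=0$. Thus $\lambda$ is horizontally constant, and
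$\beta(X,X')=0$ for all horizontal $X,X'$.

For vertical $W$, write $T(W,X,K)=\ip{X}{AK}$, where $A$ is an endomorphism of
the horizontal space. By \eqref{T1}, every null vector is an eigenvector of
$A$. Since $n\ge3$, $A$ is a scalar, and by \eqref{T2} it equals
$\lambda^2\,W\ell$. Altogether,
\begin{equation}\label{beta}
\nabla dF=d\ell\otimes dF+dF\otimes d\ell,\qquad \nabla\ell\ \text{vertical}.
\end{equation}

For vertical fields $W,W'$ we get $dF(\nabla_WW')=0$, so the fibres are totally
geodesic. For horizontal fields $X,X'$ we get
$\ip{\nabla_XX'}{W}=(W\ell)\ip{X}{X'}$, so the horizontal distribution is
integrable. In the resulting local product $Y\times V$, the horizontal metric
is $\lambda^{-2}h$, with $\lambda$ a function on $Y$. The metric of the fibres
does not depend on the point of $V$, because they are totally geodesic. So $F$
has the form (a) on $R$.

\emph{Step 2: $R=M$ or $R=\emptyset$.} Suppose not. Then there is a coordinate
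ball $O\subset R$ with a boundary point $p\in E\setminus R$. We may take $O$ so
small that it is geodesically convex and that $F(\overline O)$ lies in a small
convex neighbourhood of $F(p)$. Norms below are coordinate norms.

Let $\gamma$ be a geodesic segment in $O$. By \eqref{beta}, the vector
$\lambda^{-2}dF(\gamma')$ is parallel along $F\circ\gamma$. So it is the
velocity of a geodesic of $N$ with the same image as $F\circ\gamma$. Its norms
at the two ends are therefore comparable, with a uniform constant. Fix $m$
points of $O$ whose geodesics to $p$ arrive with linearly independent
velocities. Using the geodesics from these points to $x$, we obtain
\begin{equation}\label{bound}
|dF_x|\le C\lambda(x)^2\qquad\text{for $x\in O$ near $p$.}
\end{equation}

Choose $u$ with $p\in S_u$. The generator of $u$ at $x\in O$ stays in $R$, by
the last part of Proposition \ref{C1}. It is a horizontal geodesic, so
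$\lambda$ is constant on it, and $\nabla U$ is parallel along it. Parametrize
it affinely, with initial velocity $\nabla U/|\nabla U(x)|$. Its image then
follows the flow of $\nabla u$ at the constant rate
$\lambda(x)^2/|\nabla U(x)|$. By \eqref{bound}, this rate is bounded below as
$x\to p$. These generators converge to the generator at $p$, so $F$ is not
constant on the latter. This contradicts Proposition \ref{C1}.

\emph{Step 3: the case $R=\emptyset$.} Now $F$ is constant on all generators.
We show that all leaves are totally geodesic.

Let $H=\{t=b\}$ be the upper graph of a slab, with values $c<c'$, as in the
proof of Proposition \ref{leaf}. For $c<c''<c'$, the passages from $c''$ to
$c'$ that end on $H$ form a smaller slab. Its lower boundary is a $C^{1,1}$
null graph $\{t=a_{c''}\}$, and $a_{c''}\to b$ as $c''\uparrow c'$. Near a
point of $H$, take the waves $\varphi_c$ of Lemma \ref{prog}. By Lemma
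\ref{jump}, the functions
\[
\frac{(\varphi_{c''}\circ F)\,1_{t>a_{c''}}-(\varphi_{c'}\circ F)\,1_{t>b}}{c'-c''}
\]
are waves. They are uniformly bounded, because $|U-c''|\le c'-c''$ in the
smaller slab. They converge almost everywhere to $w\,1_{t>b}$, where
$w=-(\partial_c\varphi_c|_{c=c'})\circ F$ is a wave. So $w\,1_{t>b}$ solves the
wave equation in distributions, and Lemma \ref{jump} gives
\[
\int_Hw\,(2X\theta+\Theta\theta)\,d\mu=0 .
\]

On $H$, the function $w=A_{c'}\circ F$ is positive and constant along the
generators. It is therefore invariant under the flow of the Lipschitz field
$\theta X$, which gives
\[
\int_Hw\,(X\theta+\Theta\theta)\,d\mu=0 .
\]
The two identities show that $\Theta=0$ almost everywhere.

The Raychaudhuri equation holds along almost every generator of $H$, namely
along those through points where $b$ is twice differentiable
(Ref.~\cite{CDGH}). With $\Theta=0$, it says that $\Ric_g(X,X)$ and the squared
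norm of the null second fundamental form add up to zero. So this form vanishes
almost everywhere. Thus $b$ solves almost everywhere the equation of totally
geodesic graphs,
$\partial_i\partial_jb=\Gamma_{ij}(z,b,\partial b)$, in which $\Gamma_{ij}$ is
smooth. This equation passes to $C^1$ limits, and its solutions are smooth.
Hence every leaf is totally geodesic.

At $x\in E$, the leaves of all optical functions are tangent to each other.
Being totally geodesic, they coincide near $x$. Using optical coordinates, we
see that $F$ is constant on this common hypersurface. This is (b).
\end{proof}

\section{The case $\R^m_1\to\R^n_1$ with $n\ge3$}

For a linear map $A:\R^m_1\to\R^n_1$, let $A^*$ be its adjoint with respect to
the Minkowski metrics.

\begin{thm}\label{flat}
Let $F:\R^m_1\to\R^n_1$ be continuous, with $m\ge2$ and $n\ge3$. Then
$\varphi\circ F$ is a wave for every smooth wave $\varphi$ on $\R^n_1$ if and
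only if one of the following holds.
\begin{enumerate}
\item[(a)] $F(x)=\lambda Ax+b$, where $\lambda>0$, $AA^*=I$ and $b\in\R^n_1$.
\item[(b)] $F(x)=\gamma(\ip{k}{x})$, where $k$ is a nonzero null vector and
$\gamma:\R\to\R^n_1$ is a continuous curve.
\end{enumerate}
If $F$ is defined only on a connected open set and pulls these waves back to
waves, then either it has the form {\rm(a)}, or every point of $E$ lies on a
piece of a null hyperplane on which $F$ is constant.
\end{thm}

\begin{proof}
Maps of the form (a) satisfy \eqref{box}. Every continuous function of
$\ip{k}{x}$ is a wave. So both conditions are sufficient.

Conversely, a local smooth wave agrees near any given point with a global one,
as we see by cutting off its Cauchy data. So $F$ is a wave morphism, and
Theorem \ref{rigid} applies.

In the warped product case with $N$ flat, a nondegenerate horizontal plane has
sectional curvature $-|\nabla f|^2/f^2$ (Chapter 7 of Ref.~\cite{ONeill}). The
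source is flat and $Y$ is Riemannian, so $f$ is constant. Then \eqref{beta}
gives $\nabla dF=0$, and \eqref{hc} gives (a).

In the other case, the leaves are pieces of null hyperplanes, which proves the
local statement. Now let $F$ be defined everywhere. Let $x\in E$, and let $\Pi$
be the hyperplane through $x$ with conormal $k(x)$. The points of $\Pi\cap E$
at which $k$ is conormal to $\Pi$ form an open and closed subset of $\Pi$. So
this subset is all of $\Pi$, and $F$ is constant on $\Pi$. Two such hyperplanes
cannot cross, since $k$ is single valued. Hence they are all parallel. As $F$
is locally constant outside their union, it has the form (b).
\end{proof}

When $m=n$, the condition $AA^*=I$ says that $A$ is a Lorentz matrix. With
Zeeman's theorem, we obtain the main theorem of \cite{Kim1} in the following
stronger form.

\begin{corollary}
A continuous map $F:\R^n_1\to\R^n_1$, $n\ge3$, is a causal automorphism if and
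only if it pulls smooth waves back to waves, is not a function of a single null
coordinate, and the time coordinate of $F(0,\dots,0,1)$ exceeds that of $F(0)$.
\end{corollary}

\section{Discussions}\label{disc}

On a general spacetime, the sets $R$ and $E\setminus R$ can both be nonempty,
and $F$ need not be smooth. In $\R^4$ with coordinates $(u,v,x,y)$, put
$p=\frac12y^2-uv$. On the connected open set $M=\{p>0\}$ take
\[
g=p^{-1}(dx^2+dy^2-2\,du\,dv).
\]
Let $N=\R^3_1$, with $h=dX^2-2\,dU\,dV$, and define
\[
(U,V,X)=F(u,v,x,y)=\frac up\,\Big(p+\frac{x^2}2,\ 1,\ -x\Big).
\]
Where $u\ne0$, put $v'=-p/u$, $z=y/u$ and $\Lambda=u^2/p$. Then
\[
p\,g=dx^2-2\,du\,dv'+u^2dz^2,\qquad F^*h=v'^{-2}(dx^2-2\,du\,dv'),
\]
and so $g=\Lambda^{-1}F^*h+\Lambda\,dz^2$. In the coordinates $(U,V,X,z)$ the
volume density is $\Lambda^{-1}$. Hence
$\Box(\psi\circ F)=\Lambda\,(\Box\psi)\circ F$, and by continuity this holds on
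all of $M$.

The map $F$ sends the null hypersurface $\{u=0\}$ to the origin. By Lemma
\ref{jump}, the map equal to $F$ for $u>0$ and to $0$ for $u\le0$ is again a
wave morphism. It is a submersion on one open set, it is constant on another,
and it is not differentiable on $\{u=0\}$. So the singular set in Theorem
\ref{regular} cannot be removed. Since the target is flat, the hypothesis on
$\Ric_g$ in Theorem \ref{rigid} cannot be dropped either.

The hypothesis on $\Ric_h$ is also needed. In cylindrical coordinates on
$\R^4_1$, the map $(r,\vartheta,z,t)\mapsto(r,z,t)$, $r>0$, is a wave morphism
onto the metric $r^2(dr^2+dz^2-dt^2)$. Its fibres are circles, which are not
geodesics.

The condition $n\ge3$ is necessary as well. In null coordinates on $\R^2_1$,
the map $(u,v)\mapsto(f_1(u),f_2(v))$ is a wave morphism for all continuous
$f_1,f_2$ (compare Ref.~\cite{Kim3}).

Finally, Theorems \ref{rigid} and \ref{flat} have no Riemannian counterpart.
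The quadratic Hopf map $\R^4\to\R^3$ is a harmonic morphism between flat
spaces, and it has a critical point and non-geodesic fibres (Ref.~\cite{BW}).
In Lorentzian signature the null geodesics are real and $K^\perp/\R K$ is
Euclidean. This is why Lemma \ref{ricci} forces rigidity at each point, with no
global assumption.

\end{document}
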